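\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The parabolic Signorini problem for the Lam\'e system]{Anomalous singularities and higher regularity of the free boundary in the parabolic Signorini problem for the Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $C^{1,1/2}$ regularity of solutions to the Signorini problem, which holds both for the heat equation and for the stationary isotropic Lam\'e system, fails for the parabolic Lam\'e system. For every sufficiently large ratio $\lambda/\mu$ of the Lam\'e constants we construct a self-similar solution of degree $1+(2+o(1))/\log(\lambda/\mu)$. Its time derivative is unbounded. In contrast, we prove that the free boundary is $C^\infty$ in space and time near regular points, for all Lam\'e constants and in every dimension. We also bound the dimension of the set of anomalous points, and show that in the plane the gradient is always H\"older continuous.
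\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The classical problem of Signorini asks for the equilibrium of an elastic body which rests without friction on a rigid support. It is a free boundary problem for the Lam\'e system. Most of its regularity theory has been developed for the scalar model known as the thin obstacle problem, where the maximum principle and monotonicity formulas are available. For the heat equation, the work of Danielli, Garofalo, Petrosyan and To \cite{DGPT}, Petrosyan and Zeller \cite{PZ}, and Banerjee, Smit Vega Garcia and Zeller \cite{BSZ} gives the following picture (see also \cite{ACM}, and \cite{AS} for variable coefficients).

\begin{theorem}\label{T:scalar}
Let $v$ solve the Signorini problem for the heat equation with zero obstacle on a flat boundary. Then, locally, $v$ is $C^{1,1/2}$ in space and $v_t$ is bounded. At each free boundary point $v$ vanishes either to order $3/2$ or to order at least $2$. Near points of the first kind the free boundary is $C^\infty$ in space and time.
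\end{theorem}

The last assertion is proved in \cite{BSZ} by means of a parabolic version of the higher order boundary Harnack inequality of De Silva and Savin \cite{DSS}.

\medskip

In the stationary case the scalar model is known to be faithful to the original problem. After $C^{1,\alpha}$ estimates by Kinderlehrer \cite{K} and Schumann \cite{S}, the next result was obtained by Andersson \cite{A} and, as regards higher regularity, by R\"uland and Shi \cite{RS}.

\begin{theorem}\label{T:static}
Solutions of the stationary Signorini problem for the homogeneous isotropic Lam\'e system on a flat boundary are $C^{1,1/2}$, and the free boundary is smooth near regular points.
\end{theorem}

One is thus led to ask whether Theorem \ref{T:scalar} holds for the parabolic Lam\'e system
\[
u_t=\mu\Delta u+(\lambda+\mu)\nabla\dv u .
\]
This is the principal part of the equation for the velocity of a Kelvin--Voigt viscoelastic body. Contact problems in which the Signorini condition is imposed on that velocity are studied in \cite{EJK}.

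\medskip

Our main result, Theorem \ref{T:main}, shows that the answer is negative. In a nearly incompressible body a gap can close in a self-similar way with degree $\kappa$ as close to $1$ as we please. Hence the $C^{1,1/2}$ estimate, the bound for the time derivative and the classification of free boundary points all fail. Indeed, no H\"older exponent for the gradient is valid for all isotropic materials. By Theorems \ref{T:scalar} and \ref{T:static}, the phenomenon requires both the time dependence and the coupling of the components.

The smoothness of the regular free boundary, on the other hand, does survive (Theorem \ref{T:smooth}). Since we have neither a boundary Harnack inequality nor a bound for $u_t$, the argument of \cite{BSZ} is not available, and our proof uses only energy estimates. It combines linearization, which was applied to the Lam\'e system in \cite{A}, with a nonlinear version of the approximating polynomials of \cite{DSS}. We further show that anomalous points form a small set (Theorem \ref{T:dim}), and that in the plane the gradient is H\"older continuous with an exponent depending on $\lambda/\mu$ (Theorem \ref{T:plane}).

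We do not determine the best exponent in the plane, nor whether anomalous points occur for every value of $\lambda/\mu$. Continuity of the gradient in dimensions $n\ge3$ also remains open.

\medskip

Section \ref{S:not} fixes the notation and contains the precise statements. The self-similar solutions are constructed in Section \ref{S:self}. Section \ref{S:HR} is devoted to the smoothness of the free boundary, and Section \ref{S:partial} to the two remaining theorems.

\section{Notation and preliminaries}\label{S:not}

Let $n\ge2$, $\mu>0$ and $n\lambda+2\mu>0$. We write $x=(x',x_n)$ and $x'=(x_1,x'')$, and set
\[
Q_r=(B_r\cap\{x_n>0\})\times(-r^2,0],\qquad Q_r'=(B_r\cap\{x_n=0\})\times(-r^2,0].
\]
We denote by $\|u\|_r$ the root mean square of $u$ over $Q_r$. Degrees and homogeneities are parabolic, so that $t$ has degree two. The stress and the contact pressure of a vector field $u$ are
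\[
\sigma(u)=\mu(\nabla u+\nabla u^T)+\lambda(\dv u)I,\qquad p=p(u)=-\sigma_{nn}(u)|_{x_n=0}.
\]
A \emph{solution} in $Q_1$ is a field $u\in L^2(Q_1)$, with $u_t,D^2u\in L^2(Q_r)$ for all $r<1$, such that
\begin{gather}
u_t=\dv\sigma(u)\ \text{ in }Q_1,\qquad \sigma_{in}(u)=0\ \text{ on }Q_1'\quad(i<n),\label{lame}\\
u_n\ge0,\qquad p\ge0,\qquad p\,u_n=0\quad\text{ on }Q_1'.\label{sig}
\end{gather}
The \emph{free boundary} $\Gamma$ consists of the points $Z\in Q'_1$ such that, for every small $r$, neither $u_n$ nor $p$ vanishes a.e.\ in $Z+Q_r'$.

A polynomial solution $q$ of \eqref{lame} is called \emph{neutral} if $q_n=p(q)=0$ on $\{x_n=0\}$. Adding a neutral polynomial to a solution gives a solution with the same $\Gamma$.

Let $\zeta=-x_1+ix_n$. For $m\in\{\frac12,\frac32,\dots\}$ put $\phi=-\Re\zeta^{m+1}$ and
\[
U_m=\big(\mu\,\D_1\phi+(\lambda+\mu)x_n\D_1\D_n\phi\big)e_1
+\big(-(\lambda+2\mu)\D_n\phi+(\lambda+\mu)x_n\D_n^2\phi\big)e_n .
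\]
These are stationary solutions of \eqref{lame}. On $\{x_n=0\}$ the normal component of $U_m$ is a multiple of $(x_1)_+^m$, and $p(U_m)$ is a positive multiple of $(x_1)_-^{m-1}$. The field $u_*=U_{3/2}$ also satisfies \eqref{sig}.

\begin{definition}
A point $Z\in\Gamma$ is \emph{regular} if there are $r_j\to0$, $c_j>0$ and neutral polynomials $q_j$ such that $c_j(u-q_j)(Z+(r_jx,r_j^2t))$ converges in $L^2(Q_1)$ to $u_*$, up to a rotation in $x'$. The \emph{order} of $Z$ is $\liminf_{r\to0}\log d(r)/\log r$, where $d(r)$ is the minimum of $\|u(Z+\cdot)-q\|_r$ over neutral $q$ of degree at most one.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T:main}
Let $\ell=\log\frac{\lambda+2\mu}{\mu}$ be larger than a certain absolute constant. Then there is a solution $u$ in $\R^n_+\times(-\infty,0]$ such that
\[
u(rx,r^2t)=r^\kappa u(x,t)\quad(r>0),\qquad \kappa=1+\frac{2+o(1)}{\ell}\quad\text{as }\ell\to\infty .
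\]
For some $a>0$ and all $t<0$, its boundary values satisfy $u_n>0=p$ where $x_1^2<-at$, and $p>0=u_n$ where $x_1^2>-at$. Moreover, for some $c_1,c_2>0$,
\[
\D_tu_n(0,t)=-c_1(-t)^{\kappa/2-1},\qquad p(x',0)=c_2|x_1|^{\kappa-1}.
\]
In particular $u_t$ is unbounded, and $u(\cdot,0)\notin C^{1,\alpha}$ for any $\alpha>\kappa-1$.
\end{theorem}

The next three theorems hold for all admissible $\lambda$ and $\mu$.

\begin{theorem}\label{T:smooth}
There is $\delta_0=\delta_0(n,\lambda,\mu)>0$ with the following property. If $u$ is a solution and $\|u-u_*\|_1\le\delta_0$, then
\[
\Gamma\cap Q'_{1/8}=\{x_1=\gamma(x'',t)\}\cap Q'_{1/8}\quad\text{with }\gamma\in C^\infty,
\]
and all these points are regular. Consequently, the free boundary of any solution is $C^\infty$ in space and time in a backward cylinder around each regular point.
\end{theorem}

\begin{theorem}\label{T:dim}
Let $1<\kappa<2$. The points of $\Gamma$ which have order less than $\kappa$ and are not regular form a null set for the parabolic Hausdorff measure of dimension $n-4+2\kappa$.
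\end{theorem}

For $n\le3$ it follows that at almost every time there is no point of order less than $3/2$. In Theorem \ref{T:main} the anomalous set $\{x_1=x_n=t=0\}$ has dimension $n-2$, which is the limit of the bound above as $\kappa\to1$.

\begin{theorem}\label{T:plane}
Let $n=2$. There are $\alpha,C>0$, depending only on $\lambda$ and $\mu$, such that every solution satisfies $\|\nabla u\|_{C^\alpha(\overline{Q_{1/2}})}\le C\|u\|_1$.
\end{theorem}

Our substitute for the comparison principle is the following standard estimate.

\begin{lemma}\label{L:energy}
Let $u$ be a solution. Let $\bar u$ have the same regularity and satisfy \eqref{sig} with pressure $\bar p$. Set $F=\bar u_t-\dv\sigma(\bar u)$, $G=(\sigma_{in}(\bar u))_{i<n}$ and $v=u-\bar u$. If $0\le\eta\le1$ vanishes near $\{|x|=1\}\cup\{t=-1\}$, then
\begin{multline*}
\sup_t\int\eta^2|v|^2+\int_{Q_1}|\nabla(\eta v)|^2+\int_{Q_1'}\eta^2(p\,\bar u_n+\bar p\,u_n)\\
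\le C\int_{Q_1}(|\nabla\eta|^2+|\eta\eta_t|)|v|^2+C\int_{Q_1}|F|^2+C\int_{Q_1'}|G|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Test the system for $v$ with $\eta^2v$. By \eqref{sig}, $(p-\bar p)v_n=-p\bar u_n-\bar pu_n$. Now apply the inequalities of Korn and Poincar\'e and the trace inequality to $\eta v$.
\end{proof}

We may take for $\bar u$ the zero field or a translate of $u$ in $x'$ or $t$. We may also test \eqref{lame} with $\eta^2(u(t)-u(t-h))/h$; the boundary term is then nonpositive, and we get an $L^2$ bound for $u_t$. Since the system determines $\D_n^2u$ from the other derivatives, we obtain
\begin{equation}\label{W22}
\|D^2u\|_{L^2(Q_{3/4})}+\|\nabla u_t\|_{L^2(Q_{3/4})}+\|u_t\|_{L^\infty_tL^2_x(Q_{3/4})}\le C\|u\|_1 .
\end{equation}

\section{Self-similar solutions}\label{S:self}

Here we prove Theorem \ref{T:main}. It is enough to take $n=2$, since a planar solution extends to higher dimensions independently of $x''$, with the remaining components equal to zero. We write $x$ for $x_1$, and put $\Lambda=\lambda+2\mu$ and $\kappa=1+2\beta$.

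Rescaling time multiplies $\lambda$ and $\mu$ by a common factor. We may therefore fix $\ell$, take $a=1$, and regard $\beta$ and $\mu$ as unknowns in the rectangle
\begin{equation}\label{rect}
\frac1{2\ell}\le\beta\le\frac2\ell,\qquad \ell^{-2}\le\mu\le\ell^{-1/2},\qquad\text{with }\Lambda=\mu e^\ell .
\end{equation}
In this section $C$ and $c_0$ are positive absolute constants. Limits are taken as $\ell\to\infty$, uniformly in \eqref{rect}. Note that $\Lambda^\beta\le C$. The \emph{profile} of a homogeneous function of $(x,t)$ is its value at $t=-1$, written as a function of $y$. We let $|D|=(-\D_y^2)^{1/2}$.

The idea is that for $\beta=0$ the map from boundary velocity to pressure is the composition of $|D|^{-1}$ with a Volterra operator in the variable $y^2$, whose inverse has a positive kernel. This is reminiscent of the treatment of growing viscoelastic contact in \cite{LR}. We perturb from this structure, and are left with two scalar equations for $\beta$ and $\mu$.

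\subsection{The boundary operator}
Consider \eqref{lame} with prescribed trace $u_2=w$, and take the Fourier transform in $x$ and the Laplace transform in $t$. With $q_c=(k^2+s/c)^{1/2}$, the solution is $u=(\D_1\phi-\D_2\psi,\D_2\phi+\D_1\psi)$, where
\[
\hat\phi=-\frac{s+2\mu k^2}{s\,q_\Lambda}\,e^{-q_\Lambda x_2}\,\hat w,\qquad
\hat\psi=\frac{2i\mu k}{s}\,e^{-q_\mu x_2}\,\hat w .
\]
Its pressure is $p=-\phi_t+2\mu\,\D_1u_1$. Thus $\hat p=|k|\,\Phi(s/k^2)\,\hat w$, where $\Phi$ is a form of Rayleigh's function:
\[
\Phi(z)=\frac1z\Big(\frac{(z+2\mu)^2}{\sqrt{1+z/\Lambda}}-4\mu^2\sqrt{1+z/\mu}\Big).
\]
Let $b=\Phi(0)=2\mu(1-\mu/\Lambda)$. Cauchy's formula for $(\Phi(z)-b)/z$ in the complement of $(-\infty,-\mu]$ gives
\begin{equation}\label{Phi}
\Phi(z)=b+\int\frac{cz}{z+c}\,\omega(dc),\qquad\omega=\omega_1+\omega_2,
\end{equation}
where
\[
\omega_1=\frac{4\mu^2\sqrt{c/\mu-1}}{\pi c^3}\,1_{\{c>\mu\}}\,dc,\qquad
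\omega_2=\frac{(c-2\mu)^2}{\pi c^3\sqrt{c/\Lambda-1}}\,1_{\{c>\Lambda\}}\,dc .
\]
By scaling,
\begin{equation}\label{omega}
\int\omega_1\le C,\quad\int c\,\omega_1\le C\mu,\quad\int\omega_2=1+o(1),\quad\int\log\frac c\Lambda\,\omega_2\le C .
\end{equation}

Formula \eqref{Phi} says that $\Phi$ is a complete Bernstein function. The reciprocal of such a function is a Stieltjes function \cite[Theorem 7.3]{SSV}. As $\Phi(0)>0$ and $\Phi(\infty)=\infty$, this means that
\[
\frac1{\Phi(z)}=\int\frac{\varrho(dc)}{z+c}
\]
for a positive measure $\varrho$ on $(0,\infty)$. Near $z=1$ we have $\Phi(z)=z+O(\mu)$. Evaluating $z/\Phi$ and its derivative at $1$, we get
\begin{equation}\label{rho}
\int\frac{\varrho(dc)}{1+c}=1+O(\mu),\qquad\int\frac{c\,\varrho(dc)}{(1+c)^2}=O(\mu).
\end{equation}
On $[1,2]$ the density of $\varrho$ is $\pi^{-1}|\Phi|^{-2}\Im\Phi$ evaluated at $-c+i0$, which is at least $c_0\mu^{3/2}$. Hence the kernels
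\[
e_c(h)=\frac{e^{-h/4c}}{4c},\qquad \mathsf e(h)=\int e_c(h)\,\varrho(dc)\qquad(h>0)
\]
satisfy
\begin{equation}\label{e1}
0<\mathsf e\le\frac1{4b},\qquad c_0\mu^{3/2}\le \mathsf e(1)\le C\mu .
\end{equation}

Let $X$ be the Banach space of even functions on $(-1,1)$, extended by zero, with norm
\[
\|f\|_X=\sum_{j=0}^2\big\|(1-y^2)^{j+1/2}f^{(j)}\big\|_{L^\infty(-1,1)} .
\]
We write $f_j\rightharpoonup f$ if $f_j$ is bounded in $X$ and converges a.e.\ to $f$. The convergence is then locally uniform in $(-1,1)$ and holds in $L^{3/2}$. We often regard even functions as functions of $\xi=y^2$. With $\gamma_t$ the heat kernel on $\R$, define
\[
T_cf(\xi)=\int_0^\infty f(\xi+h)e_c(h)\,dh,\qquad
M_cf(y)=2\int_0^1(\gamma_{c(1-\tau^2)}*f)(\tau y)\,\tau^{-2\beta}d\tau .
\]
For $c=0$ we read $\gamma_0*f=f$.

On profiles of degree $2\beta-1$ the derivative $\D_t$ acts as $Sf=\frac12(yf)'-\beta f$. By Duhamel's formula, $M_c$ is the causal inverse of $S-c\D_y^2$. If $V\in X$ then $\frac y2T_cV-c(T_cV)'=\frac y2V$ on $\R$, and therefore
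\[
(S-c\D_y^2)T_cV=SV+\beta(V-T_cV).
\]
It follows that the multiplier $s/(s+ck^2)$ acts on such profiles as
\begin{equation}\label{Gc}
G_cV=M_cSV=T_cV-\beta M_c(V-T_cV).
\end{equation}

We need two lemmas, whose proofs are postponed to the end of the section.

\begin{lemma}\label{L:ops}
Let $f\in X$ and $0<\beta\le1/10$.
\begin{enumerate}
\item[(i)] $(1+c)\|T_cf\|_X\le C\|f\|_X$ for $c>0$, and $\|1_{(-1,1)}M_cf\|_X\le C\|f\|_X$ for $c\ge0$.
\item[(ii)] $|M_cf(y)|\le C\|f\|_{L^{3/2}}\min\{|y|^{2\beta-1},c^{-1/2}\}$.
\item[(iii)] The Fourier transform of $c|D|M_cf$ has $L^1$ norm at most $C\log(2+c)\|f\|_X$. For $c\ge1$,
\[
c\,|D|M_cf(0)=\frac{\log c}{2\pi}\int f\,dy+O(\|f\|_X).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:ext}
Let $0<\beta\le1/10$. Let $W\in C^1(\R)$ be even and supported in $[-1,1]$, with $W''\in X$, and put $V=\frac12(yW'-\kappa W)$. There is a $\kappa$-homogeneous field $u$, with $u_t,D^2u\in L^2(Q_R)$ for all $R$, which satisfies \eqref{lame} and whose trace $u_2$ has profile $W$. The profile $P$ of its pressure satisfies $P'\in H^{-N}(\R)$ for some $N$, and
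\begin{gather}
|k|\hat P=\hat H\ \text{ for }k\ne0,\qquad H=-bW''+\int(V-G_cV)\,\omega(dc),\label{H}\\
\tfrac12yP'-\beta P=b|D|V+\int c\,|D|G_cV\,\omega(dc).\label{pt}
\end{gather}
\end{lemma}

\subsection{Proof of Theorem \ref{T:main}}

\emph{Step 1: Change of unknown.} Let $T=\int T_c\,\varrho(dc)$, the Volterra operator with kernel $\mathsf e$. By \eqref{rho} and Lemma \ref{L:ops}(i), $T$ is bounded on $X$ uniformly in $\ell$. By \eqref{rho} the measures $\varrho/(1+c)$ converge to $\delta_0$. Hence $f_\ell\rightharpoonup f$ implies $Tf_\ell\rightharpoonup f$.

Given $f\in X$, let $V=Tf$. By \eqref{e1}, $V$ is continuous and $V(\pm1)=0$. Take the Laplace transform in the variable $1-\xi$, with dual variable $1/(4z)$. Then $T_c$ has symbol $z/(z+c)$ and $T$ has symbol $z/\Phi(z)$. So \eqref{Phi} gives
\begin{equation}\label{Volt}
-4bV_\xi+\int(V-T_cV)\,\omega(dc)=f .
\end{equation}
In particular $\|bV_\xi\|_X\le C\|f\|_X$. For $|y|\le1$ define
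\[
W(y)=-\frac2\kappa V(0)+2\int_0^1\big(V(\tau y)-V(0)\big)\tau^{-\kappa-1}d\tau .
\]
Then on $(-1,1)$
\[
V=\tfrac12(yW'-\kappa W),\qquad W_\xi=M_0(V_\xi),\qquad W''=4V_\xi+4\beta W_\xi .
\]
Set $J=W(1)$. If $J=0$, then $W'(\pm1)=0$ as well, and $W$ extended by zero satisfies the hypotheses of Lemma \ref{L:ext}. In that case \eqref{Gc} and \eqref{Volt} give $H=f+\beta\mathcal Ef$, where
\[
\mathcal Ef=-1_{(-1,1)}M_0(4bV_\xi)+\int M_c(V-T_cV)\,\omega(dc).
\]
We use this formula to define $\mathcal E$ on all of $X$. By Lemma \ref{L:ops},
\begin{equation}\label{Ebound}
\|1_{(-1,1)}\mathcal Ef\|_X+\sup_{y>1}y^{1-2\beta}|\mathcal Ef(y)|\le C\|f\|_X .
\end{equation}

Suppose that $f$ stays bounded in $X$. Since $\omega_1$ concentrates at $c=0$,
\begin{equation}\label{small1}
\int\|V-T_cV\|_{L^{3/2}}\,\omega_1(dc)\to0 .
\end{equation}
Also $b\to0$, and $c\ge\Lambda$ on the support of $\omega_2$. Lemma \ref{L:ops}(ii) therefore shows that
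\begin{equation}\label{Esmall}
1_{(-1,1)}\mathcal Ef\rightharpoonup0,\qquad \sup_{y>1}|\mathcal Ef|\to0 .
\end{equation}

\medskip\noindent
\emph{Step 2: A pressure which vanishes in the gap.} For $|y|\ge1$ and $z>1$ let $Y=|y|+\sqrt{y^2-1}$ and $Z=z+\sqrt{z^2-1}$. Put
\[
P_0(y)=\log Y,\qquad\mathcal G(y,z)=\frac1\pi\log\Big|\frac{Z^2-Y^{-2}}{Z^2-Y^2}\Big|,
\]
and let both vanish for $|y|<1$. Their harmonic extensions to the upper half-plane are obtained from the conformal map $Y=y+\sqrt{y^2-1}$. Computing normal derivatives, we find
\begin{gather*}
|D|P_0=f_0,\qquad f_0=-(1-y^2)^{-1/2}1_{(-1,1)},\\
|D|\mathcal G(\cdot,z)=\delta_z+\delta_{-z}+\frac2\pi f_0(y)\Big(\frac{z\sqrt{z^2-1}}{z^2-y^2}-1\Big).
\end{gather*}
The operator
\[
\mathcal Bh(y)=\frac2\pi f_0(y)\int_1^\infty\Big(\frac{z\sqrt{z^2-1}}{z^2-y^2}-1\Big)h(z)\,dz
\]
is bounded from $L^\infty(1,\infty)$ to $X$. Indeed, the $j$-th derivative in $y$ of the bracket has $L^1(dz)$ norm at most $C(1-y^2)^{-j}$.

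For large $\ell$, by \eqref{Ebound}, there is thus a unique $f\in X$ with
\begin{equation}\label{fix}
f=f_0+\beta\big(\mathcal B\mathcal Ef-1_{(-1,1)}\mathcal Ef\big).
\end{equation}
From now on $f$ is this function. By \eqref{Esmall},
\begin{equation}\label{fclose}
(f-f_0)/\beta\rightharpoonup0 .
\end{equation}
In particular $f<0$, hence $V<0$ on $(-1,1)$, and $V\rightharpoonup f_0$. Define
\[
\tilde P=P_0+\beta\int_1^\infty\mathcal G(\cdot,z)\,\mathcal Ef(z)\,dz .
\]
The integral converges in $L^1(dy/(1+y^2))$, where $\mathcal G(\cdot,z)$ has norm $O(1/z)$. The function $\tilde P$ vanishes on $(-1,1)$, and \eqref{fix} gives $|D|\tilde P=f+\beta\mathcal Ef$ on $\R$.

\medskip\noindent
\emph{Step 3: Positivity of $\tilde P$.} For $z>1$, Lemma \ref{L:ops} and \eqref{small1} give
\[
\mathcal Ef(z)=\int M_cV(z)\,\omega_2(dc)+o(1)z^{2\beta-1},
\]
and the integrand is negative. If $z\ge\Lambda$ and $\Lambda\le c\le2\Lambda$, the range $0<\tau<\sqrt\Lambda/z$ contributes at least $c_0\Lambda^{-\beta}z^{2\beta-1}$ to $-M_cV(z)$. Therefore
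\begin{equation}\label{Esign}
\mathcal Ef(z)\le o(1)z^{2\beta-1}\quad(z>1),\qquad\mathcal Ef(z)\le-c_0z^{2\beta-1}\quad(z\ge\Lambda).
\end{equation}

We claim that for $y>1$ the negative and positive parts of $\mathcal G$ satisfy
\[
\mathcal G_-\le\frac2\pi\log Y,\qquad\int_1^\infty\mathcal G_+\,z^{2\beta-1}dz\le Cy^{2\beta}\min\{1,\log Y\}.
\]
The first bound follows from $|Z^2-Y^2|\le Z^2Y^2-1$. For the second, note that $\mathcal G_+=0$ unless $Z>Y/2$, and that
\[
\pi\mathcal G_+\le\log\Big(1+\frac{Y^2-Y^{-2}}{|Z^2-Y^2|}\Big),\qquad dz=\tfrac12(1-Z^{-2})\,dZ .
\]
If $Y\ge2$ we rescale $Z$ by $Y$. If $Y<2$ we split the integral at $Z-1=2(Y-1)$, and both parts are $O(Y-1)$.

Since $\beta\int_1^\Lambda z^{2\beta-1}dz\le C$, these bounds together with \eqref{Ebound} and \eqref{Esign} yield
\[
\tilde P(y)\ge(1-o(1))\log Y-C\beta y^{2\beta}\min\{1,\log Y\}+c_0\beta\int_\Lambda^\infty\mathcal G_-\,z^{2\beta-1}dz .
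\]
For $y\le\Lambda^3$ we have $y^{2\beta}\le C$, and the first term dominates the second. For $y\ge\Lambda^3$ we have $\mathcal G_-\ge c_0\ell$ on $y\Lambda^{-2}\le z\le y\Lambda^{-1}$. The last term is then at least $c_0\beta\ell^2y^{2\beta}$, which again dominates the second. We conclude that
\begin{equation}\label{Ppos}
\tilde P>0\ \text{ for }|y|>1,\qquad\liminf_{y\to\infty}y^{-2\beta}\tilde P(y)>0 .
\end{equation}

\medskip\noindent
\emph{Step 4: The first scalar equation.} Regard $J=W(1)$ as a linear functional of $V$. It is the finite part integral
\[
J_\beta(V)=\mathrm{f.p.}\int_0^1V(\xi)\,\xi^{-3/2-\beta}\,d\xi .
\]
By dominated convergence, $J_\beta$ and $\D_\beta J_\beta$ are continuous in $\beta$ and with respect to $\rightharpoonup$. In terms of Euler's beta function,
\[
J_\beta(f_0)=-\mathrm B(-\tfrac12-\beta,\tfrac12)=-2\pi\beta+O(\beta^2).
\]
The identity $h_+^{-3/2}*h_+^{-1/2}=-2\pi\delta_0$ gives $J_0(Tf_0)=2\pi\,\mathsf e(1)$. We now write
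\[
J=J_0(Tf_0)+(J_\beta-J_0)(Tf_0)+J_\beta(T(f-f_0))
\]
and use $Tf_0\rightharpoonup f_0$ and \eqref{fclose}. The result is
\begin{equation}\label{J}
J=2\pi\big(\mathsf e(1)-\beta\big)+o(\beta).
\end{equation}

\medskip\noindent
\emph{Step 5: The second scalar equation.} By \eqref{Gc} and Lemma \ref{L:ops}, the right-hand side of \eqref{pt} is a continuous function near $y=0$. Let $I$ be its value at $0$.

The quantities $|D|V(0)$ and $|D|G_cV(0)$ are bounded, by Lemma \ref{L:ops}(i) and (ii). So the terms involving $b$ and $\omega_1$ contribute $O(\mu)$. Uniformly for $c\ge\Lambda$ we have
\[
cT_cV\rightharpoonup\frac14\int_\xi^1f_0\,d\xi=-\frac12(1-y^2)_+^{1/2},\qquad\int(V-T_cV)\,dy\to-\pi .
\]
Recall that $|D|(1-y^2)_+^{1/2}=1$ on $(-1,1)$. By \eqref{Gc} and Lemma \ref{L:ops}(iii),
\[
c\,|D|G_cV(0)=-\tfrac12+\big(\tfrac12+o(1)\big)\beta\log c+o(1).
\]
We integrate against $\omega_2$, using \eqref{omega} and $\log\Lambda=(1+o(1))\ell$, and obtain
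\begin{equation}\label{I}
I=\tfrac12(\beta\ell-1)+o(1).
\end{equation}

\medskip\noindent
\emph{Step 6: Conclusion.} Fix a large $\ell$. The solution of \eqref{fix} is bounded and unique, and so depends continuously on $(\beta,\mu)$ with respect to $\rightharpoonup$. Thus $I$ and $J$ are continuous on the rectangle \eqref{rect}.

By \eqref{I}, $I<0$ on the side $\beta=1/(2\ell)$ and $I>0$ on the side $\beta=2/\ell$. By \eqref{J} and \eqref{e1}, $J<0$ on the side $\mu=\ell^{-2}$ and $J>0$ on the side $\mu=\ell^{-1/2}$. The Poincar\'e--Miranda theorem provides a point where $I=J=0$. At this point $\beta\ell=1+o(1)$.

Let $u$ be given by Lemma \ref{L:ext}. By \eqref{H} and Step 2, the Fourier transform of $P-\tilde P$ is supported at the origin, so $P-\tilde P$ is a polynomial. Since $P'\in H^{-N}$, a mollification of $P$ is $O(|y|^{1/2})$. The polynomial therefore lies in $L^1(dy/(1+y^2))$, and is a constant $A$. Evaluating \eqref{pt} at $0$ gives $-\beta A=I=0$. Hence $P=\tilde P$.

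Finally, $W(1)=0$ and $V<0$ give
\[
W(y)=-2y^\kappa\int_y^1V(\tau)\tau^{-\kappa-1}d\tau>0\quad(0<y<1),\qquad W(0)=-\frac2\kappa V(0)>0 .
\]
Together with \eqref{Ppos}, this proves \eqref{sig} and the description of the contact set. The formula for $\D_tu_2$ holds with $c_1=-V(0)$. By Theorem \ref{T:plane}, whose proof is independent of this section, $p$ is continuous up to $t=0$. The formula for $p(\cdot,0)$ then follows from homogeneity and \eqref{Ppos}. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{L:ops}]
(i) Let $d=1-\xi$. The norm of $X$ is equivalent to the supremum of
\[
d^{1/2}|f|+d^{3/2}|f_\xi|+d^{5/2}\xi|f_{\xi\xi}|.
\]
To estimate $T_cf$ at a given point, split $e_c$ smoothly into parts supported in $\{h\le d/2\}$ and $\{h\ge d/4\}$. The first has mass at most $C/(1+c)$, and there we let the derivatives fall on $f$. The $j$-th derivative of the second is at most $Cd^{-1-j}/(1+c)$, while $\int_\xi^1|f|\le Cd^{1/2}\|f\|_X$. This proves the bound for $T_c$.

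The same splitting bounds $1_{(-1,1)}(\gamma_t*f)$ in $X$ uniformly in $t$, because $|\gamma_t^{(j)}(h)|\le C|h|^{-1-j}$. Since $1-\tau^2y^2\ge1-y^2$, the bound for $M_c$ follows.

(ii) The bound by $c^{-1/2}$ comes from $\gamma_t\le t^{-1/2}$. The maximal theorem and H\"older's inequality give $|M_cf(y)|\le C|y|^{-2/3}\|f\|_{L^{3/2}}$, which suffices for $|y|\le4$. Let $y>4$. The range $\tau\ge\frac12$ contributes at most $C\|f\|_{L^1}/y$. For $\tau\le\frac12$ we have $\gamma_{c(1-\tau^2)}\le2\gamma_c$, so this range contributes at most
\[
Cy^{2\beta-1}\int_0^\infty z^{-2\beta}(\gamma_c*|f|)(z)\,dz\le Cy^{2\beta-1}\|f\|_{L^{3/2}} .
\]

(iii) By Fourier inversion,
\[
c\,|D|M_cf(y)=\frac2\pi\int_0^\infty\!\!\int_0^1ck\,e^{-ck^2(1-\tau^2)}\hat f(k)\cos(k\tau y)\,\tau^{1-2\beta}\,d\tau\,dk .
\]
At $y=0$ this equals
\[
\frac1\pi\int_0^\infty\hat f(k)\,\vartheta(ck^2)\,\frac{dk}k,\qquad
\vartheta(A)=A\int_0^1\sigma^{-\beta}e^{-A(1-\sigma)}d\sigma .
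\]
The same integral with $|\hat f|$ controls the $L^1$ norm of the Fourier transform. Now $\vartheta(A)\le CA$ and $|\vartheta(A)-1|\le C/A$, while $\hat f$ is Lipschitz and belongs to $L^3$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:ext}]
Let $w=(-t)^{\kappa/2}W(x/\sqrt{-t})$. Choose $\chi\in C_c^\infty((-2,-1))$ with $\int_0^\infty\chi(-r^{-2})\,dr/r=1$, and let $w^1=\chi(t)w$. This function has compact support and lies in $W^{2,1}_q$ for all $q<2$, hence in the trace space $W_2^{3/2,3/4}$.

Let $u^1\in W^{2,1}_2(\R^2_+\times(-\infty,0))$ be the solution of \eqref{lame} with trace $u^1_2=w^1$ which vanishes for $t<-2$. For $t>-1$ it extends by reflection to a solution in the whole plane. So it is smooth there, and all its derivatives are bounded in $L^2(dx)$ for $-\frac12\le t\le0$. Let $L$ be its Taylor polynomial of degree one at the origin. Then $L_2=\sigma_{12}(L)=0$ on the boundary. Define
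\[
u(x_1,x_2,t)=\int_0^\infty r^\kappa\,(u^1-L)\Big(\frac{x_1}r,\frac{x_2}r,\frac t{r^2}\Big)\frac{dr}r .
\]
In $W^{2,1}_2(Q_R)$ the integrand is $O(r^{\kappa-1})$ as $r\to0$ and $O(r^{\kappa-2})$ as $r\to\infty$. So $u$ is well defined and homogeneous, satisfies \eqref{lame}, and has trace $u_2=w$.

By \eqref{Phi}, the pressure of $u^1$ is obtained from $w^1$ by the multiplier
\[
|k|\Big(b+\int c\,\frac s{s+ck^2}\,\omega(dc)\Big).
\]
Here $s/(s+ck^2)$ acts by $\varphi\mapsto\int_{-\infty}^te^{-ck^2(t-t')}\varphi'(t')\,dt'$. For fixed $k\ne0$ this expression makes sense whenever $\varphi'$ grows polynomially, and it is then $O(1/c)$. So the multiplier commutes with the integration in $r$.

Let $\D$ be $\D_x$ or $\D_t$, and consider the integral which represents $\D p(\cdot,-1)$. The polynomial $L$ does not contribute to it. The part $r>2$ converges in $L^2(\R)$, since the integrand has norm $O(r^{\kappa-3/2})$. The remaining part has a polynomially bounded Fourier transform. Hence $\D p(\cdot,-1)\in H^{-N}$, and it is obtained by applying the multiplier to $\D w$.

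The profile of $w_t$ is $V$. For $\D=\D_t$ we thus get \eqref{pt}; by Lemma \ref{L:ops}(iii) the Fourier transforms of both sides are locally integrable, so nothing is lost at $k=0$. For $\D=\D_x$ we get \eqref{H}, because
\[
k^2\Phi(s/k^2)=bk^2+\int\Big(1-\frac s{s+ck^2}\Big)s\,\omega(dc).\qedhere
\]
\end{proof}

\section{Higher regularity of the free boundary}\label{S:HR}

We turn to Theorem \ref{T:smooth}. From now on constants may depend on $n,\lambda,\mu$ and on an integer $K\ge2$. The linearization of the problem at $u_*$ is the \emph{mixed problem}, which consists of \eqref{lame} and
\begin{equation}\label{mixed}
v_n=0\ \text{ on }\{x_1<0,\ x_n=0\},\qquad p(v)=0\ \text{ on }\{x_1>0,\ x_n=0\}.
\end{equation}
It is understood weakly, with $\nabla v$ locally in $L^2$.

\subsection{The linearized problem}
Consider finite sums of terms
\[
\pi(x'',t)\,x_n^j\Re\zeta^k,\qquad\pi(x'',t)\,x_n^j\Im\zeta^k,
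\]
where $\pi$ is a monomial, $j\ge0$ is an integer and $k\in\frac12+\mathbb Z$. Such a term has \emph{weight} $j+k$ and \emph{degree} $j+k+\deg\pi$. Using the principal branch of $\zeta^k$, we may speak of its parity in $x_n$. On $\{x_n=0\}$ an even term of weight $m$ is a multiple of $\pi\cdot(x_1)_-^m$, and an odd one is a multiple of $\pi\cdot(x_1)_+^m$.

We call a field \emph{admissible} if its components are such sums, with the last one odd and the others even. Admissible fields automatically satisfy \eqref{mixed}. Let
\[
\mathcal Lv=\big(v_t-\dv\sigma(v),\ (\sigma_{in}(v)|_{x_n=0})_{i<n}\big),
\]
and let $\mathcal L_0$ be obtained from $\mathcal L$ by discarding all derivatives in $x''$ and $t$. The next lemma concerns fields which depend on $(x_1,x_n)$ only. Part (b) is an instance of the absence of logarithms in crack problems, see \cite{CDD}.

\begin{lemma}\label{L:planar}
{\rm(a)} A solution $v(x_1,x_n)$ of the mixed problem with polynomial growth is the sum of a neutral polynomial and a finite combination of the $U_m$.

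{\rm(b)} Let $m\in\{\frac12,\frac32,\dots\}$, let $F$ be admissible of weight $m-2$, and let $G\in\R^{n-1}$. There is an admissible $v$ of weight $m$ with $\mathcal L_0v=(F,(x_1)_+^{m-1}G)$.
\end{lemma}

\begin{proof}
(a) The components $v_2,\dots,v_{n-1}$ are harmonic with zero Neumann data, and hence are polynomials. For the others we use the Kolosov--Muskhelishvili formulas \cite{M}. There are holomorphic functions $\varphi,\psi$ of $z=x_1+ix_n$ such that
\begin{align*}
2\mu(v_1+iv_n)&=\tfrac{\lambda+3\mu}{\lambda+\mu}\varphi-(z-\bar z)\overline{\varphi'}-\overline\psi,\\
\sigma_{nn}-i\sigma_{1n}&=\varphi'+\overline{\psi'}+(z-\bar z)\overline{\varphi''}.
\end{align*}
The functions $\varphi',\psi'$ are smooth up to the real axis away from $0$. They grow polynomially, and they are $o(1/|z|)$ at $0$ because the energy is finite.

The boundary conditions say that $\varphi'-\psi'$ and $i\sqrt z\,(\varphi'+\psi')$ are real on the real axis. By reflection both are polynomials. After subtracting a combination of the $U_m$ we may assume that $\varphi'+\psi'=0$. Then $v$ is a polynomial, and it is neutral by \eqref{mixed}.

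(b) We have
\[
\Delta(x_n^{j+1}\zeta^{k+1})=2i(j+1)(k+1)x_n^j\zeta^k+j(j+1)x_n^{j-1}\zeta^{k+1}.
\]
By induction on $j$ we can solve $\mu(\lambda+2\mu)\Delta^2A=-F$ with $A$ admissible. Then $v=(\lambda+2\mu)\Delta A-(\lambda+\mu)\nabla\dv A$ satisfies $-\dv\sigma(v)=F$. The shear stresses are corrected by adding multiples of the admissible solutions $\nabla\Re\zeta^{m+1}$ and $e_i\Re\zeta^m$, $1<i<n$.
\end{proof}

By (b), $\mathcal L_0$ has a right inverse $\mathcal S$ which respects weights and commutes with multiplication by polynomials in $(x'',t)$. By (a), the kernel of $\mathcal L_0$ among admissible fields of weight at least $\frac12$ consists of the sums $\sum a_m(x'',t)U_m$.

The operator $\mathcal N=\mathcal S(\mathcal L_0-\mathcal L)$ preserves the degree and lowers the degree in $(x'',t)$, so it is locally nilpotent. Since $\mathcal L=\mathcal L_0(1-\mathcal N)$, the operator $(1-\mathcal N)^{-1}$ maps the kernel of $\mathcal L_0$ onto that of $\mathcal L$. Let $\mathcal H_K$ be the finite dimensional space spanned by those neutral polynomials and fields $(1-\mathcal N)^{-1}(\pi U_m)$ which have degree at most $K$.

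\begin{lemma}\label{L:linear}
If $v$ solves the mixed problem in $Q_1$, then for $0<r\le1$
\[
\min_{h\in\mathcal H_K}\|v-h\|_r\le Cr^{K+1/3}\|v\|_1 .
\]
\end{lemma}

\begin{proof}
First let $v$ be a solution in $\R^n_+\times(-\infty,0]$ with $\|v\|_R\le CR^{K+1/3}$ for $R\ge1$. We claim that $v\in\mathcal H_K$. The problem is invariant under translations in $(x'',t)$, so repeated energy estimates show that $v$ is a polynomial in these variables. The coefficient $v_\pi(x_1,x_n)$ of a monomial $\pi$ of top degree is described by Lemma \ref{L:planar}(a).

Each homogeneous part of $\pi v_\pi$ can be completed to a homogeneous solution by adding terms of lower degree in $(x'',t)$. For $\pi U_m$ we apply $(1-\mathcal N)^{-1}$. For $\pi q$ with $q$ neutral, we solve the Cauchy problem in $x_n$ with trace $\pi q$ and zero traction; the power series terminates and gives a neutral polynomial. Subtracting and repeating, we write $v$ as a finite sum of such solutions. The growth bound then proves the claim.

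The lemma now follows by a blow-up argument as in \cite{Si}. Let $d(r)$ denote the minimum in the statement. If the estimate fails, there are solutions $v_j$ and radii $r_j\to0$ with $d_j(r_j)>0$ and
\[
d_j(Rr_j)\le R^{K+1/3}d_j(r_j)\qquad\text{for }1\le R\le1/r_j.
\]
Subtract the minimizer at scale $r_j$, rescale to $Q_1$ and normalize. Elements of $\mathcal H_K$ grow at most like $R^K$. Comparing minimizers at dyadic scales, we see that the new solutions grow at most like $CR^{K+1/3}$. A subsequence converges locally in $L^2$. The limit has unit norm in $Q_1$, is orthogonal to $\mathcal H_K$ there, and belongs to $\mathcal H_K$. This is absurd.
\end{proof}

\subsection{Approximating solutions}
Let $\Xi=(g,a)$, where $g(x'',t)$ is a polynomial whose monomials have degrees between $2$ and $K-1$, and $a=\sum_{m\ge3/2}a_m(x'',t)U_m$ has degree at most $K$. Let $|\Xi|$ be the sum of the absolute values of all coefficients.

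Let $\mathcal L^g$ be obtained from $\mathcal L$ by replacing each derivative $\D$ in $x''$ or $t$ with $\D-(\D g)\D_1$. Put $\mathcal N^g=\mathcal S(\mathcal L_0-\mathcal L^g)$. No term of $\mathcal N^g$ lowers the weight or the degree, and each raises at least one of them. Let $\Pi$ discard the terms of degree greater than $K$. We define
\[
\tilde u=\sum_{i\ge0}(\Pi\mathcal N^g)^i(u_*+a),\qquad u_\Xi(x,t)=\tilde u(x-g(x'',t)e_1,t),
\]
and $\mathcal R(\Xi)=(1-\Pi)\mathcal N^g\tilde u$. The sum is finite. Both $\tilde u$ and $\mathcal R$ are polynomials in $\Xi$, with values in a finite dimensional space of admissible fields of weight at least $\frac32$. We fix a norm on this space which is additive over the homogeneous parts. We record four properties.

\smallskip
(A1) On $\{x_n=0\}$ we have $(u_\Xi)_n=(x_1-g)_+^{3/2}A$ and $p(u_\Xi)=(x_1-g)_-^{1/2}B$. Here $A$ and $B$ are polynomials, close to positive constants when $|\Xi|$ is small. In that case $u_\Xi$ satisfies \eqref{sig} exactly.

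\smallskip
(A2) We have $\mathcal L^g\tilde u=-\mathcal L_0\mathcal R(\Xi)$, so $\mathcal Lu_\Xi$ is $O(|\mathcal R(\Xi)|)$ in $L^2(Q_1)\times L^2(Q_1')$. Moreover $\mathcal R(\Xi)=O(|\Xi|^2)$. Indeed, $\mathcal N$ preserves the degree, and the part of $\mathcal N^gu_*$ which is linear in $g$ has degree at most $K-\frac12$.

\smallskip
(A3) Write $u_\rho=\rho^{-3/2}u(\rho x,\rho^2t)$ for $\rho\le1$. Then $(u_\Xi)_\rho=u_{\Xi_\rho}$, where $\Xi_\rho=(\rho^{-1}g(\rho x'',\rho^2t),a_\rho)$. In passing to $\Xi_\rho$ the constant term of $a_{3/2}$ is unchanged, and all other coefficients are multiplied by at most $\rho$. Also $|\mathcal R(\Xi_\rho)|\le\rho^{K-1}|\mathcal R(\Xi)|$.

\smallskip
(A4) Fix a unit vector $e\in\R^{n-1}$ with $e\cdot e_1\ge\frac12$. Consider the fields obtained from $u_\Xi$ by rotating in $x'$, translating along $e$, and adding a neutral polynomial of degree at most $K$. They form a $C^1$ family in $L^2(Q_1)$, and every $h\in\mathcal H_K$ is tangent to this family at $u_*$.

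To see the last point, we may assume that $h$ is admissible. Its part of weight $\frac12$ lies in the kernel of $\mathcal L_0$, and so equals $-\bar g\,\D_1u_*$ for a polynomial $\bar g(x'',t)$ of degree at most $K-1$. Translations, rotations and variations of $g$ produce the constant, linear and remaining parts of $\bar g$. By (A2) the corresponding tangent vectors lie in the kernel of $\mathcal L$. After subtracting them, $h$ has weight at least $\frac32$. It is then the tangent vector in the direction $a=(1-\mathcal N)h$.

\medskip

We measure the distance from a solution to $u_\Xi$ by
\[
E(u,\Xi)=\|u-u_\Xi\|_1+|\mathcal R(\Xi)| .
\]

\begin{lemma}\label{L:improve}
There are $\rho\in(0,\frac18)$, $\delta>0$ and $C$ with the following property. Let $u$ be a solution, let $e$ be as in {\rm(A4)}, and assume that $E=E(u,\Xi)$ satisfies $E+|\Xi|\le\delta$. Then there are a neutral polynomial $q$, a rotation $O$ in $x'$, a number $\tau$ and a parameter $\Xi'$ such that
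\[
|O-I|+|\tau|+|\Xi'-\Xi|\le CE,\qquad E(u'_\rho,\Xi'_\rho)\le\rho^{K-5/4}E,
\]
where $u'(x,t)=O^{-1}(u-q)(\tau e+Ox,t)$.
\end{lemma}

\begin{proof}
Consider a sequence of data with $0<E_j\to0$, $\Xi_j\to0$ and convergent directions $e$. Put $v_j=(u_j-u_{\Xi_j})/E_j$. By (A1), (A2) and Lemma \ref{L:energy}, $\nabla v_j$ is bounded in $L^2(Q_{1/2})$. By the Aubin--Lions lemma a subsequence converges in $L^2(Q_{1/2})$ to some $v$.

The boundary integral in Lemma \ref{L:energy} is $O(E_j^2)$. By (A1), it follows that $p(u_j)/E_j\to0$ in $L^1$ on compact parts of $\{x_1>0\}$, and that $(u_j)_n/E_j\to0$ in $L^1$ on compact parts of $\{x_1<0\}$. Since the edge $\{x_1=x_n=0\}$ has zero capacity, $v$ solves the mixed problem.

Lemma \ref{L:linear} gives $h\in\mathcal H_K$ with $\|v-h\|_{2\rho}\le C_0\rho^{K+1/3}$ and $\|h\|_1\le C(\rho)$. By (A4) we can change the parameters by at most $C(\rho)E_j$, so that $u_{\Xi_j}$ changes by $E_jh+o(E_j)$. By (A2), $|\mathcal R(\Xi_j')|\le2E_j$ for large $j$. By (A3), the new value of $E$ is at most
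\[
\big(C_1\rho^{K-7/6}+2\rho^{K-1}+o(1)\big)E_j,
\]
with $C_1$ independent of $\rho$. We fix $\rho$ so that $C_1\rho^{K-7/6}+2\rho^{K-1}<\rho^{K-5/4}$. The conclusion then holds for large $j$, which proves the lemma by contradiction.
\end{proof}

We also need to recover the contact set from $L^2$ information. Let $\Omega_+$ be the set of $Z\in Q_1'$ such that $\|u(Z+\cdot)-L\|_r\to0$ for a constant $L$ with $L_n>0$. Let $\Omega_-$ be the set of $Z$ such that $\|u(Z+\cdot)-L\|_r=o(r)$ for an affine field $L(x)$ which satisfies \eqref{lame}, with $L_n=0$ and $p(L)>0$ on $\{x_n=0\}$.

These sets are disjoint, and they are unchanged if a neutral polynomial is added to $u$. We have $u_n>0$ at the Lebesgue points of $u_n$ in $\Omega_+$, by Lemma \ref{L:energy} and the trace inequality. We have $p>0$ at the Lebesgue points of $p$ in $\Omega_-$, as we see by testing \eqref{lame} with a rescaled bump function times $e_n$. Thus
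\begin{equation}\label{Om}
p=0\ \text{ a.e.\ in }\Omega_+,\qquad u_n=0\ \text{ a.e.\ in }\Omega_- .
\end{equation}

\begin{lemma}\label{L:sign}
Let $u$ be a solution.

{\rm(a)} If $\|u-e_n\|_1$ is small enough, then $Q'_{1/2}\subset\Omega_+$. If $\|u+x_ne_n\|_1$ is small enough, then $Q'_{1/2}\subset\Omega_-$.

{\rm(b)} Given $\varepsilon>0$, if $\|u-u_*\|_1$ is small enough, then $Q'_{1/2}\cap\{\pm x_1\ge\varepsilon\}\subset\Omega_\pm$.
\end{lemma}

\begin{proof}
Let $L$ be a constant with $L_n\ge\frac12$, and suppose that $E=\|u-L\|_1$ is small. In the compactness argument above, the limit now has zero traction on the whole boundary, and so is smooth. Hence, for a fixed $\rho$, there is a constant $L'$ with $|L'-L|\le CE$ and $\|u-L'\|_\rho\le E/2$. By iteration, the origin lies in $\Omega_+$ when $u$ is close to $e_n$.

Next let $L$ be affine as in the definition of $\Omega_-$, with $p(L)$ bounded below. The limit then satisfies $v_n=\sigma_{in}(v)=0$ on the whole boundary, and is again smooth. We obtain $L'$ of the same type with $\|L'-L\|_1\le CE$ and $\rho^{-1}\|u-L'\|_\rho\le E/2$, and iterate with the rescaling $\rho^{-1}u(\rho x,\rho^2t)$.

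Moving the center, we get (a). Part (b) follows from (a) by rescaling and subtracting neutral fields, since $u_*$ is smooth away from the edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
\emph{Step 1: The graph.} Fix $(x'',t)$ with $|x''|<\frac14$ and $-\frac1{16}<t\le0$. We iterate Lemma \ref{L:improve} with $K=2$, starting from $\Xi=0$ in the cylinder of radius $\frac12$ centered at $(0,x'',0,t)$. We always translate along the original $x_1$ axis.

We get $E_j\le C\delta_0\rho^{3j/4}$. The parameters $\Xi_j$ and the total rotation therefore remain $O(\delta_0)$, and the iteration can be continued. The centers converge to a point $Z=(\gamma(x'',t),x'',0,t)$, and the $j$-th center is within $C\delta_0\rho^j$ of $Z$.

Apply Lemma \ref{L:sign}(b) with $\varepsilon=\rho/4$ at every step. We find that, for $|x_1|\le\frac18$,
\begin{equation}\label{sides}
(x_1,x'',0,t)\in\Omega_\pm\quad\text{if}\quad\pm(x_1-\gamma(x'',t))>0 .
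\end{equation}
By (A3), all coefficients of $\Xi_j$ tend to zero, except the constant term of $a_{3/2}$, which converges. So, modulo neutral polynomials, the rescalings of $u$ at $Z$ converge to a rotation of $c\,u_*$ with $c$ close to $1$. The rate of convergence is independent of $Z$.

\medskip\noindent
\emph{Step 2: Smoothness.} Let $K$ be arbitrary. By Step 1, after division by $c$ we can start the iteration of order $K$ at $Z$, at a small scale independent of $Z$. The centers again converge to $Z$, by \eqref{sides}. At the $j$-th step, of radius $r$, we have $E_j\le Cr^{K-5/4}$. Since $\deg g_j\le K-1$, the polynomials $g_j$ have bounded coefficients when written at the initial scale.

In the coordinates of the $j$-th step, take a point of $Q'_{1/8}$ with $x_1-g_j(x'',t)=\pm d$. Rescale by $3d$ around the point of the graph of $g_j$ with the same $(x'',t)$. The rescaled solution is within
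\[
C|\Xi_j|+CE_jd^{-(n+5)/2}
\]
of $u_*$. By Lemma \ref{L:sign}(b), our point lies in $\Omega_\pm$ as soon as $d\ge CE_j^{2/(n+5)}$.

Let $N$ be the integer part of $2(K-\frac54)/(n+5)$. Comparing with \eqref{sides}, we see that in a backward cylinder of radius $c_0r$ at $Z$ the graph of $\gamma$ lies within $Cr^N$ of the slightly rotated graph of $g_j$. By the implicit function theorem, the latter is the graph of a function of $(x'',t)$ with uniformly bounded derivatives of each order.

Thus on every small cylinder of radius $r$ the function $\gamma$ is within $Cr^N$ of a polynomial of degree at most $N$. Since $N$ is arbitrarily large, Campanato's characterization of H\"older spaces gives $\gamma\in C^\infty$. By \eqref{Om} and \eqref{sides}, the graph of $\gamma$ coincides with $\Gamma$ in $Q'_{1/8}$. Its points are regular by Step 1.
\end{proof}

\section{Partial regularity and the planar case}\label{S:partial}

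We first recall the classification of stationary blow-ups. It is essentially due to Andersson \cite{A}, and we include a short proof.

\begin{lemma}\label{L:static}
Let $v$ be a stationary solution in $\R^n_+$, with $\|v\|_R\le CR^{\kappa}$ for $R\ge1$ and some $\kappa<2$. Up to adding a neutral affine field, $v$ is a nonnegative multiple of $e_n$, of $-x_ne_n$, or of a rotated translate of $u_*$.
\end{lemma}

\begin{proof}
The functions
\[
\theta=\dv v,\qquad\psi=v_n+\frac{\lambda+\mu}{2\mu}x_n\theta,\qquad\chi=\D_n\psi-\frac{\lambda+2\mu}{2\mu}\theta
\]
are harmonic. On the boundary $2\mu\,\D_n\chi=-\sum_{i<n}\D_i\sigma_{in}(v)=0$, a computation which is justified by mollifying in $x'$. Since $\chi$ grows sublinearly, it is constant. Hence, on the boundary,
\[
v_n=\psi,\qquad p=-\frac{2\mu(\lambda+\mu)}{\lambda+2\mu}\D_n\psi+\text{const}.
\]
So $\psi+cx_n$ solves the scalar Signorini problem for a suitable $c$, and grows less than quadratically.

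By \cite{ACS}, Almgren's frequency at a free boundary point is monotone and at least $\frac32$, and the only homogeneous solutions of degree in $[\frac32,2)$ are the half-space solutions of degree $\frac32$. If $\psi+cx_n$ has a free boundary point, it is therefore such a half-space solution. Otherwise it is a constant or a multiple of $x_n$, by reflection.

Subtracting the corresponding field from $v$, we are left with a solution of \eqref{lame} whose normal trace and traction vanish. It extends to $\R^n$ by reflection, and so is affine and neutral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}]
By \eqref{W22}, $|\nabla u_t|^2$ is locally integrable. By the usual covering argument, at every $Z$ outside a null set of the stated kind we have
\[
\int_{Z+Q_r}|\nabla u_t|^2\le C_Z\,r^{n-4+2\kappa}\quad\text{for small }r .
\]
Let $Z=0$ be such a point of $\Gamma$, of order less than $\kappa$. We show that it is regular.

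Since $u_t$ solves the system in the interior, the parabolic Poincar\'e inequality bounds its mean oscillation in $Q_r$ by $Cr^{\kappa-2}$. Summing over dyadic radii gives $\|u_t\|_r\le Cr^{\kappa-2}$.

Choose $\kappa'\in(1,\kappa)$ larger than the order. There are $r_j\to0$ such that $d(r_j)\ge r_j^{\kappa'}$ and $d(Rr_j)\le R^{\kappa'}d(r_j)$ for $1\le R\le c_0/r_j$. Let $q_j$ attain $d(r_j)$, and put
\[
v_j(x,t)=\frac{(u-q_j)(r_jx,r_j^2t)}{d(r_j)} .
\]
As in Lemma \ref{L:linear}, $\|v_j\|_R\le CR^{\kappa'}$. Moreover $\|\D_tv_j\|_R\le C_Rr_j^{\kappa-\kappa'}\to0$. By \eqref{W22}, a subsequence converges to a stationary solution $v$. It has unit norm in $Q_1$ and is orthogonal there to the neutral affine fields.

We apply Lemma \ref{L:static} to $v$; the multiple cannot be zero. In the first two cases, Lemma \ref{L:sign}(a) and \eqref{Om} show that $0\notin\Gamma$, a contradiction. In the third case, Theorem \ref{T:smooth} applies to $v_j$ at a large fixed scale, and shows that $0$ is regular.
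\end{proof}

The last proof follows the strategy of Ne\v cas and \v Sver\'ak \cite{NS}: we first improve the integrability of $u_t$, and then argue at each fixed time. The second step is essentially Kinderlehrer's argument \cite{K}. Both steps use Widman's hole-filling technique \cite{W}.

\begin{proof}[Proof of Theorem \ref{T:plane}]
Normalize so that $\|u\|_1=1$. Balls and cylinders below have arbitrary centers in $\overline{Q_{1/2}}$, and are intersected with the half-plane.

\medskip\noindent
\emph{Step 1.} Apply Lemma \ref{L:energy} to difference quotients in time. With the inequalities of Ladyzhenskaya and H\"older we get
\[
\|u_t\|_{L^4(Q_r)}^2+\sup_t\int_{B_r}|u_t|^2\le\frac C{r^2}\int_{Q_{2r}\setminus Q_r}|u_t|^2\le C\|u_t\|^2_{L^4(Q_{2r}\setminus Q_r)},
\]
where the supremum is over the time interval of $Q_r$. Filling the hole and using \eqref{W22}, we obtain $\int_{Q_r}|u_t|^4\le Cr^{4\alpha}$ for some $\alpha>0$. Therefore
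\begin{equation}\label{morrey}
\int_{B_r}|u_t(\cdot,t)|^2\le Cr^{2\alpha}\quad\text{for a.e.\ }t .
\end{equation}

\medskip\noindent
\emph{Step 2.} Fix such a time and a center on the boundary. Let $A$ be the half-annulus $B_{2r}\setminus B_r$, let $A'$ be its flat boundary, and put $M=\|D^2u\|_{L^2(A)}$. Let $z=\D_1u$, and let $\bar z$ and $\bar p$ be the means of $z$ and $-\sigma_{22}(u)$ over $A$. Let $\eta$ be a cutoff between $B_r$ and $B_{2r}$.

By \eqref{sig}, the difference quotients in $x_1$ of $p$ and $u_2$ have nonpositive product. Testing the differenced system and passing to the limit, we find
\[
\int\sigma(z):\nabla(\eta^2(z-\bar z))\le\int u_t\cdot\D_1(\eta^2(z-\bar z))+\bar z_2\int_{A'}p\,\D_1\eta^2 .
\]
By the trace inequality, the mean squares of $p-\bar p$ and $z_2-\bar z_2$ over $A'$ are at most $CM^2$. Since $pz_2=0$ a.e., it follows that $\min\{|\bar p|,|\bar z_2|\}\le CM$. The last term above can be written in either of the forms
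\[
\bar z_2\int_{A'}(p-\bar p)\,\D_1\eta^2,\qquad\int_{A'}p\,(\bar z_2-z_2)\,\D_1\eta^2,
\]
and so it is at most $CM^2$. We now use Korn's inequality, and recover $\D_2^2u$ from the system. This gives
\[
\int_{B_r}|D^2u|^2\le C\int_{B_{2r}\setminus B_r}|D^2u|^2+C\int_{B_{2r}}|u_t|^2 .
\]
The same inequality holds for interior balls. The computation with $\bar z=0$, together with \eqref{W22}, bounds the local $H^2$ norm of $u(\cdot,t)$ uniformly in $t$.

Filling the hole and using \eqref{morrey}, we get $\int_{B_r}|D^2u|^2\le Cr^{2\alpha}$ for a smaller $\alpha$. By Morrey's lemma, $\nabla u(\cdot,t)$ is bounded in $C^\alpha$. Finally, $u$ is Lipschitz in time with values in $L^2$, so interpolation gives H\"older continuity of $\nabla u$ in time.
\end{proof}

\end{document}
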